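# When is punctuality unnecessary? A semantic characterisation of Metric Interval Temporal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metric Interval Temporal Logic (MITL) is a fragment of the first-order logic of order and metric that is closed under negation and translates into timed automata. We prove that it is the greatest such fragment. With rational constants, a first-order property of signals is definable in MITL with past if and only if it and its complement are recognised by timed automata. This follows from a preservation theorem valid for every dense group of constants: a first-order formula is equivalent to an MITL formula exactly when, on each signal, only boundedly many timestamps per time unit matter. With integer constants the theorem fails, even for the stronger logic Q2MLO.

## 1. Introduction

### Setting

A *signal* is a map from $[0,\infty)$ to a finite set, with finitely many discontinuities in each bounded interval. Let $K\neq\{0\}$ be an additive subgroup of $\mathbb R$. The logic $\mathrm{FO}_K$ has unary predicates for the values of the signal and atoms $x-y<d$ for $d\in K$.

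The logic $\mathrm{MITL}_K$ has Boolean connectives, strict Until and Since, and modalities $\Diamond_I$ and $\Diamond^-_I$. At time $t$ these mean "at some time in $t+I$" and "at some time in $t-I$". Here $I\subseteq[0,\infty)$ is a bounded interval with *distinct* endpoints in $K$. The usual non-punctual constrained Until and Since are definable from these [2, 3]. Allowing singleton intervals gives Metric Temporal Logic (MTL).

We write $[\![\varphi]\!]_w$ for the set of times at which $\varphi$ holds on $w$. A sentence is regarded as a formula with a dummy free variable. As the origin is definable, it makes no difference whether an MITL formula for a sentence is evaluated at time $0$ or at all times.

### Previous results

Kamp [9] proved that Until and Since capture first-order logic without the metric. Over the real line, MTL captures $\mathrm{FO}_{\mathbb Q}$ (Hunter, Ouaknine and Worrell [8]), and it captures $\mathrm{FO}_K$ exactly when $K$ is dense (Hunter [7]).

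These metric logics are undecidable. Alur, Feder and Henzinger [2] introduced MITL because it translates into timed automata [1]. Ferrère, Maler, Ničković and Pnueli [3] give such a translation with past operators. They also construct for each formula a *tester*, a timed transducer that outputs its truth value at every time.

How much more of first-order logic can be handled in this way? Hirshfeld and Rabinovich proposed the decidable logic Q2MLO and proved it equivalent to Until and Since with counting modalities [5, 6]. Hunter [7] gave evidence that little can be added to it: adding punctuality already yields all of $\mathrm{FO}_{\mathbb Z}$. In [12], Q2MLO is described as the most expressive known decidable first-order fragment.

Several equivalences are known between MITL or Q2MLO and other syntactically restricted logics or automata [4, 6, 11]. Wilke [15] characterised timed automata by a restricted existential second-order logic. To my knowledge, no previous result identifies which unrestricted first-order properties are recognised, with their complements, by unrestricted timed automata.

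### New results

A *retiming* is an increasing bijection $g:\mathbb R\to\mathbb R$ with $g(0)=0$. It acts on signals by $gw=w\circ g^{-1}$. A set is *$N$-sparse* if it has at most $N$ points in each closed interval of length 1.

**Definition.** A formula $\varphi(x)$ is *supported* if there is $N$ such that every signal $w$ has an $N$-sparse set $F$, called a *support*, with
$$[\![\varphi]\!]_{gw}=g[\![\varphi]\!]_w\quad\text{for all retimings }g\text{ fixing }F\text{ pointwise.}$$

For a sentence, this says that its truth value survives such retimings. The set $F$ may depend on $w$ in any way.

**Theorem 1.** Let $K$ be dense. A formula $\varphi(x)$ of $\mathrm{FO}_K$ is equivalent to an $\mathrm{MITL}_K$ formula if and only if it is supported.

**Theorem 2.** A sentence of $\mathrm{FO}_{\mathbb Q}$ is expressible in $\mathrm{MITL}_{\mathbb Q}$ if and only if it and its negation are recognised by nondeterministic timed automata:
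$$\mathrm{FO}_{\mathbb Q}\cap\mathrm{TA}\cap\mathrm{coTA}=\mathrm{MITL}_{\mathbb Q}.$$
A formula $\varphi(x)$ of $\mathrm{FO}_{\mathbb Q}$ is expressible in $\mathrm{MITL}_{\mathbb Q}$ if and only if it has a tester.

Thus every negation-closed fragment of $\mathrm{FO}_{\mathbb Q}$ or MTL that translates into timed automata is contained in MITL, whatever its syntax. Every MTL property recognised by a deterministic timed automaton is an MITL property.

**Theorem 3.** Some supported sentence of $\mathrm{FO}_{\mathbb Z}$ is not expressible in Q2MLO with integer constants. Consequently, Theorem 1 holds for $K$ if and only if $K$ is dense.

Both hypotheses in Theorem 2 are needed. "Two events are exactly one unit apart" is first-order and recognisable, but its complement is not recognisable [1]. "The number of events is finite and even" is recognisable with its complement, but is not first-order. The maximality proved here concerns translation into automata. We make no claim about fragments that are decidable for other reasons.

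### Outline

The difficulty is that a support need not be definable: an automaton can follow an arbitrarily long chain of clock resets. Section 4 shows that supports can be ignored inside any short interval that is flanked by enough similar material. We retime the flanks so that first-order logic cannot see the timing between them. Sections 5 and 6 cover time by such intervals and reduce the signal to a bounded-variability normal form that MITL can describe. Section 7 handles the free variable.

The stacks in Section 3 follow Ouaknine, Rabinovich and Worrell [13] and [8]. Lemma 6 is a version of the restricted-quantifier collapse for constraint databases [14]. The word "support" is borrowed from nominal sets. For the study of languages recognised together with their complements in that setting, see [10].

## 2. The easy implications

Timed automata have finitely many locations and resettable clocks. Guards and invariants compare single clocks with rational constants. Transitions may occur at any time, and acceptance depends only on the sequence of locations and transitions.

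**Lemma 4.**

(a) Every $\mathrm{MITL}_K$ formula is supported.

(b) A sentence recognised together with its negation is supported. So is a formula with a tester.

*Proof.* (a) Use induction. For Boolean connectives, Until and Since, take unions of supports.

Let $\psi=\Diamond_I\chi$, where $I$ has endpoints $a<b$. Put $\lambda=b-a$ and $Z=[\![\chi]\!]_w$. Then $\psi$ fails at $t$ exactly when $t+I$ lies in a component of $\mathbb R\setminus Z$. Add to a support of $\chi$ the grid $(\lambda/3)\mathbb Z$ and the points $u,u-a,u-b$, for all endpoints $u$ of components of length at least $\lambda/3$. The resulting set is sparse, uniformly in $w$.

Let $g$ fix this set. A component of $\mathbb R\setminus gZ$ of length at least $\lambda$ contains two grid points, so its preimage is one of the fixed components. Hence $[\![\psi]\!]_{gw}=[\![\psi]\!]_w$. The boundary points of this set are fixed, so it equals $g[\![\psi]\!]_w$. For $\Diamond^-_I$, replace $I$ by $-I$.

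(b) Take an accepting run on $w$ of the appropriate automaton or tester. Let $\lambda>0$ be at most every positive constant. Call a reset of a clock at time $u$ *long* if that clock is not reset in $(u,u+\lambda/3)$. Time $0$ counts as a reset. Let $F$ contain $(\lambda/3)\mathbb Z$ and all points $u$ and $u+c$, where $u$ is a long reset and $c$ a constant. This set is uniformly sparse.

Retime the run by some $g$ fixing $F$. Clock comparisons following a long reset are preserved. After any other reset, the clock stays below $\lambda$ until its next reset in both runs, and is zero at corresponding times. So the retimed run accepts $gw$, with retimed output in the case of a tester. ∎

Theorem 2 follows from Theorem 1, Lemma 4 and the translations of [3]. Sections 3–7 prove the remaining implication of Theorem 1. In those sections $K$ is dense.

## 3. Tools

### Timed words

A *timed word* is a signal with values in $\Sigma\cup\{\bot\}$ whose set of *events*, the times with value other than the blank $\bot$, is locally finite and contains $0$.

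It suffices to prove Theorem 1 for timed words. Indeed, decode a timed word over pairs of values as a signal: the letter $(a,b)$ means "value $a$ now, and $b$ until the next event". Decoding is first-order definable and commutes with retimings, so a supported formula pulls back to a supported formula. Every signal has a canonical encoding, with events at $0$ and at its discontinuities. This encoding is definable with Until and Since, so an MITL formula on timed words translates back to signals.

For a bounded interval $I$, let $w[I]\in\Sigma^*$ be the untimed word of events in $I$. Negative times carry no events. A *gap* of a locally finite set containing $0$ is a component of its complement in $[0,\infty)$.

### Words and monoids

Write $u\equiv_q v$ if the words $u,v$ satisfy the same first-order sentences of quantifier rank $q$. This is a congruence whose quotient is a finite aperiodic monoid. For $q\ge2$, the empty word and each single letter are alone in their classes. The Ehrenfeucht–Fraïssé game gives:

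**(F)** If $v\equiv_{q+k}u_1\cdots u_k$, then $v=v_1\cdots v_k$ with $v_i\equiv_q u_i$.

In a monoid, write $s\preceq t$ if $s=utv$ for some $u,v$, and $s\sim t$ if $s\preceq t\preceq s$. Thus $\sim$ is Green's relation $\mathcal J$. We use the following standard facts about Green's relations in finite aperiodic monoids.

**(G1)** If $st\sim s$ then $st\mathrel{\mathcal R}s$. If $st\sim t$ then $st\mathrel{\mathcal L}t$. If both hold, the $\sim$-class contains an idempotent.

**(G2)** Elements that are both $\mathcal R$- and $\mathcal L$-equivalent are equal.

Together they imply:

**(G3)** If $s\sim t\sim sut\sim su't$, then $sut=su't$. If $sus\sim s$, then $sus=s$.

### Definability

A relation on times, depending on $w$, is *definable* if it is given by one first-order formula using only $<$ and $\mathrm{MITL}_K$ formulas as unary predicates. By Kamp's theorem over $([0,\infty),<)$, a definable unary relation is expressible in $\mathrm{MITL}_K$. A set depending on $w$ is *sparse* if it is $N$-sparse for some $N$ independent of $w$.

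**Lemma 5.** If $Y$ is sparse and definable and $d\in K$, then the relation "$y\in Y$ and $t=y+d$" is definable.

*Proof.* Let $Y$ be $N$-sparse and choose $\gamma\in K$ with $0<\gamma\le1/N$. Group $Y$ into maximal runs in which successive distances are less than $\gamma$. A run has at most $N$ points, and its last point is defined by $Y\wedge\neg\Diamond_{(0,\gamma)}Y$. Splitting $Y$ according to position from the end of the run, we may assume that distinct points of $Y$ are at least $\gamma$ apart.

For $d>0$, the nonnegative part of $Y-d$ is then defined by
$$\Diamond_{[d,d+\gamma)}Y\wedge\neg\Diamond_{(d,d+\gamma)}Y.$$
The past version defines $Y+d$. If $0<d'<\gamma$ and $t\in Y+d$, then $t+d'$ is the next point of $Y+d+d'$ after $t$, and similarly backwards. By density, each element of $K$ is a sum of such small steps of one sign. ∎

### Locality

Fix a supported formula $\varphi(x)$ on timed words, with bound $N$. We may assume that all supports contain $0$.

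For a locally finite $E\subseteq[0,\infty)$ containing the events of $w$, let $w|E$ be the substructure with universe $E$.

**Lemma 6.** There is an $\mathrm{FO}_K$ formula $\varphi^\circ(x)$ such that, for all such $w,E$ and all $t\in E$, we have $w\models\varphi(t)$ if and only if $w|E\models\varphi^\circ(t)$.

*Proof.* We inductively rewrite each formula so that its quantifiers range over $E$ and its letter predicates apply only to bound variables. Replace $a(z)$ by $\exists e\in E\,(e=z\wedge a(e))$.

Consider $\exists z\,\chi(z,\bar y)$, with $\chi$ already rewritten. By conjoining $\exists e\in E\,(e\le z)$ we may let $z$ range over $\mathbb R$. Let $D'$ consist of $0$, the constants of $\chi$ and their negatives. As a function of $z$, the truth of $\chi$ is constant on each component of the complement of the locally finite set $(E\cup\bar y)+D'$.

So it suffices to test $z$ at, immediately before, and immediately after $v+d$, for $v\in E\cup\bar y$ and $d\in D'$. Each substitution turns an atom into a Boolean combination of atoms with constants in $K$. ∎

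Fix the following data.

- $q\ge2$ bounds the quantifier rank of $\varphi^\circ$.
- $D=-D$ is a finite subset of $K$ containing $0$, a positive number, and the constants of $\varphi^\circ$.
- $D_i$ is the set of sums of $i$ elements of $D$, with $D_0=\{0\}$.
- $\Delta=D_{2^{q+1}}$ is the set of *tracks*, and $r=\max\Delta$.
- $\delta\in(0,1)$ is less than the distance between any two tracks. In particular $\delta<r$.

The *column* of $w$ at $t$ is $(w(t+d))_{d\in\Delta}$. For an interval $J$ of length at most $\delta$, the *stack* of $w$ on $J$ is the word of columns at times in $J$, omitting those that are entirely blank. Let $\tau$ map words of columns to their $\equiv_q$-classes, which form a monoid $T$.

Let $\pi_dU$ be the word on track $d$ of $U$, with blanks erased. If $J$ is open, any word of columns with projections $\pi_dU=w[J+d]$ can be made the stack on $J$, by a retiming that is the identity outside $J+\Delta$. This is because the intervals $J+d$ are disjoint.

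**Lemma 7.**

(a) Consider a family of intervals $J$ of length at most $\delta$, all of whose translates $J+d$ with $d\in\Delta$ are pairwise disjoint. Suppose $w,w'$ agree outside the intervals $J$ and have $\equiv_q$-equivalent stacks on each. Then $\varphi(y)$ has the same value in $w$ and $w'$ for every $y$ outside all the translates.

(b) Let $x,x'\in J\subseteq(0,\infty)$, with $|J|\le\delta$. Suppose the columns of $w$ at $x$ and $x'$ are equal, the parts of the stack before them are $\equiv_q$-equivalent, and so are the parts after them. Then $w\models\varphi(x)\leftrightarrow\varphi(x')$.

*Proof.* Play the $q$-round game on the substructures consisting of the events and the distinguished point, with constants from $D$. The *level* of a time is the least $i\le2^{q+1}$ such that it lies in some $J+D_i$, or $2^{q+1}$ if there is none.

Duplicator answers an *outer* move by the same time. She answers an *inner* move $t+d$, with $t\in J$, by $t'+d$, where $t'$ answers the column $t$ in the game on the stacks over $J$. The initial pebble is outer in (a) and inner in (b). In (b), the stack game starts with the columns at $x,x'$ paired, after inserting them if they are blank.

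She maintains integers $a<b$ such that inner pebbles have level at most $a$ and outer pebbles have level at least $b$. Initially $a=0$ and $b=2^{q+1}$. A move of level at most $(a+b)/2$ is declared inner, and $a$ becomes this midpoint. Any other move is declared outer, and $b$ becomes the midpoint. An outer move has positive level, so the same event exists in both structures. At the end $b-a=2$.

Let $u$ be an inner pebble and $d\in D$. Then $u+d$ and its counterpart lie in the same translate, of level at most $a+1$. This translate contains no outer pebble. Comparisons of $u+d$ with pebbles outside the translate are therefore preserved. Comparisons with pebbles inside it are preserved by the stack strategy. Letters, and comparisons between outer pebbles, are also preserved. Lemma 6 finishes the proof. ∎

## 4. The replacement lemma

Set
$$n=2N|\Delta|+2,\qquad k_i=20^i(2N|\Delta|+4)(|\Delta|+1),\qquad p=q+k_{|T|}.$$
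Let $h:\Sigma^*\to M$ be the quotient by $\equiv_p$. The *value* of an interval $I$ in $w$ is $h(w[I])$.

**Definition.** A *cushion* for $I$ in $w$ is an open interval $J$, with $I\subseteq J\subseteq(0,\infty)$ and $|J|\le\delta$, that contains $n$ disjoint nonempty open intervals on each side of $I$, called *flanks*, such that
$$h(w[L+d])\sim h(w[J+d])\quad\text{for every flank }L\text{ and every }d\in\Delta.$$

A word of columns is *simple* if it is one column or uses only one track. It has *complexity* at most $k$ if it is a product of at most $k$ simple words. A *copy* of such a product $U_1\cdots U_k$ is a product of simple words $\bar U_1\cdots\bar U_k$ with $\tau(\bar U_i)=\tau(U_i)$ and $\pi_d\bar U_i\equiv_q\pi_dU_i$ for all $i,d$.

Given a cushion $J$, call $U$ *admissible* if $h(w[J+d])\preceq h(\pi_dU)$ for all $d$. Factors of admissible words are admissible.

**Lemma 8.** Let $U$ be an admissible product of $k\le k_{|T|}-2$ simple words, and let $L$ be a flank. Retiming inside $L+\Delta$ can turn the stack on $L$ into $Z'\bar UZ''$, where $\bar U$ is a copy of $U$ and $Z',Z''$ have complexity at most $|\Delta|$.

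*Proof.* For each $d$ we have $w[L+d]\equiv_p a_d(\pi_dU)b_d$ for some words $a_d,b_d$. Apply (F) to the $k+2$ factors on the right.

Single letters and empty words are reproduced exactly. So the pieces corresponding to a single column reassemble into that column, and the pieces corresponding to a one-track word form an equivalent word on the same track. Write the initial pieces one track after another to obtain $Z'$, and likewise the final pieces to obtain $Z''$. ∎

**Lemma 9.** For each cushion there are $k\in\{k_0,\dots,k_{|T|-1}\}$ and $m\in T$ such that:

(a) the stack on each flank $L$ can be retimed to an admissible word $U_L$ of complexity at most $2k$ with $\tau(U_L)\preceq m$;

(b) every admissible $U$ of complexity at most $20k$ with $\tau(U)\preceq m$ satisfies $\tau(U)\sim m$.

*Proof.* Let $T_i$ be the set of $\tau$-images of admissible words of complexity at most $k_i$. These sets are nonempty and increasing, so $T_i=T_{i+1}$ for some $i<|T|$. Put $k=k_i$ and choose a $\preceq$-minimal $m\in T_i$. Minimality gives (b). Lemma 8, applied to a witness for $m$, gives (a). ∎

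We need one more retiming, called *tidying*. Let $B\subseteq J$ be a closed interval with at most $2N|\Delta|+4$ marked times, including its endpoints. Divide each interval between consecutive marked times into $|\Delta|$ parts, one for each track, and move the events of each track into its own part. This retiming fixes all translates of marked times and everything outside $B+\Delta$. Afterwards the stack on $B$ has complexity at most $k_0$. One retiming can tidy two timed words simultaneously.

**Lemma 10 (replacement).** Let $\mathcal I$ be a family of disjoint nondegenerate intervals with a sparse set of endpoints. Suppose that $w,w'$ agree outside these intervals, and that each $I\in\mathcal I$ has the same value in both. A *hybrid* is obtained from $w$ by switching to $w'$ on some members of $\mathcal I$.

If each $I\in\mathcal I$ has, in every hybrid, a cushion $J$ with $y\notin J+\Delta$, then $\varphi(y)$ has the same truth value in $w$ and $w'$.

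*Proof.* Split $\mathcal I$ into finitely many subfamilies, within each of which the intervals are more than $2r+2\delta$ apart. Switching one subfamily at a time, we may assume that all translates of all the cushions are disjoint.

Let $F,F'$ be supports for $w,w'$. We construct one retiming $g$ fixing $F\cup F'$, working separately in each $J+\Delta$.

Mark $t\in J$ if $t+\Delta$ meets $F\cup F'$. At most $2N|\Delta|$ times are marked. So some left flank $L$ and some right flank $L'$ contain no marked time. The two timed words agree on all translates of these flanks. Retime the stacks on the flanks to $U=U_L$ and $V=U_{L'}$, as in Lemma 9. Tidy the closed interval between the flanks in both timed words, obtaining stacks $A$ and $A'$.

The words $UAV$ and $UA'V$ have complexity at most $5k$. Both are admissible, because $J+d$ has the same value in $w$ and $w'$. By Lemma 9,
$$\tau(U)\sim\tau(V)\sim\tau(UAV)\sim\tau(UA'V).$$
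Hence $\tau(UAV)=\tau(UA'V)$ by (G3).

So $gw$ and $gw'$ have equivalent stacks on each $J$ and agree elsewhere. By Lemma 7(a) they agree on $\varphi(y)$. Since $g$ fixes $F$, $F'$ and $y$, so do $w$ and $w'$. ∎

## 5. A definable decomposition of time

Fix a sparse definable set $Y$ containing $0$.

**Lemma 11.** For each $s\in M\setminus\{1\}$ there is a definable set $O_s$ of events such that, for every bounded interval $I$:

(a) if $h(w[I])\preceq s$, then $I$ meets $O_s$;

(b) if $I$ contains $|M|+1$ points of $O_s$, then $h(w[I])\preceq s$.

*Proof.* Consider the inclusion-minimal finite runs of consecutive events whose value is $\preceq s$. They are nonempty. Let $O_s$ be the set of their first events. This set is first-order definable from the order, and (a) is immediate.

The minimal runs are not nested, so their first and last events are ordered alike. Suppose two runs $[a,b]$ and $[a',b']$, with $a<a'$, contain an event $e$. If $[a,e]$ and $[a',e]$ had equal values, so would $[a,b]$ and $[a',b]$, contradicting the minimality of $[a',b']$. Thus at most $|M|$ runs contain any one event.

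Among $|M|+1$ runs starting in $I$, the first must therefore end before the last starts. It lies in $I$, which proves (b). ∎

Choose $\eta\in K$ with $0<\eta\le\delta/(40n)$ such that no positive integer multiple of $\eta$ belongs to $D$. This is possible because the excluded numbers are discrete in $(0,\infty)$.

An interval is *$\lambda$-homogeneous* if the values of all its bounded subintervals of length at least $\lambda$ lie in one $\sim$-class.

**Lemma 12.** There is a sparse definable set $Y'\supseteq Y$ whose gaps are $\eta$-homogeneous.

*Proof.* Choose $\eta_0\in K$ with $0<\eta_0\le\eta/(|M|+1)$. For each $s$, add to $Y$ all $t\in O_s$ such that $(t-\eta_0,t)$ or $(t,t+\eta_0)$ misses $O_s$. The result $Y'$ is sparse and definable.

If $O_s$ meets a gap $H$ of $Y'$, then following $O_s$ in both directions shows that it meets every open subinterval of $H$ of length $\eta_0$. Let $I,I'\subseteq H$ be bounded of length at least $\eta$, and let $s$ be the value of $I$. If $s\ne1$, Lemma 11 gives $h(w[I'])\preceq s$. If $s=1$, this is trivial. By symmetry the two values are equivalent. ∎

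Let $\Lambda\in K$ be a large positive number, to be chosen in Section 6. If a gap $H=(\alpha,\beta)$ of $Y'$ is longer than $\Lambda+4r$, call $(\alpha+2r,\beta-2r)$ its *core*. We allow $\beta=\infty$.

**Observation 13.** Suppose $H$ is $19\eta$-homogeneous in some timed word. In that word, every subinterval of its core of length at most $4\eta$ has a cushion $J$ with $J+\Delta\subseteq H$.

Indeed, attach $n$ flanks of length $19\eta$ on each side. The total length is at most $40n\eta\le\delta<r$.

**Lemma 14.** There is a definable set $C\supseteq Y'$, with a sparsity bound independent of $\Lambda$, whose gaps are the cores and some intervals of length at most $\eta$, called *cells*. For each cell $I$, one of the following holds:

(a) $I+\Delta$ contains no event;

(b) $I$ has a cushion $J$ such that $J+\Delta$ misses $Y$, and the endpoints of $J$ and of its flanks belong to $C$.

*Proof.* Let $C_0$ consist of:

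- the set $Y'$, the finite endpoints of the cores, and the nonnegative points of $Y+\Delta$;
- for each gap $(\alpha,\beta)$ of $Y'$, those points $\alpha+j\eta$ and $\beta-j\eta$, with $j$ an integer and $0<j\eta\le\Lambda+4r$, that lie in this gap and outside its core.

This set is definable by Lemma 5. Its gaps other than cores have length at most $\eta$. A unit interval meets boundedly many gaps of $Y'$, and each contributes boundedly many points to it. So the sparsity bound does not depend on $\Lambda$.

Let $\mathcal O$ be the indexed family of sets $O_s-d$, for $s\neq1$ and $d\in\Delta$. Obtain $C_{i+1}$ from $C_i$ by adding, in each gap other than a core, the first and last point of each member of $\mathcal O$ that meets the gap. This preserves sparsity. It also preserves definability, by Lemma 5: shift the gap by $d$, select the first and last point of $O_s$, and shift this sparse selection back.

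Put $\nu=n(|M|+2)$ and $C=C_{(|\mathcal O|+1)\nu}$. For a cell $I$, let $I_i$ be the gap of $C_i$ containing it. The subfamily of $\mathcal O$ meeting $I_i$ decreases with $i$. Hence it is constant from some index $i$ to $i+\nu$. Put $J=I_i$. As $J$ lies in a gap of $C_0$ and $\Delta=-\Delta$, the set $J+\Delta$ misses $Y$.

If the subfamily is empty, Lemma 11(a) gives case (a). Otherwise let $c_j$ be the left endpoint of $I_j$. For $i\le j<i+\nu$, every member of the subfamily has its first point of $I_j$ in $(c_j,c_{j+1}]$.

Grouping these intervals gives $n$ disjoint open intervals to the left of $I$, each containing $|M|+1$ points of every member that meets $J$. Lemma 11, with $s=h(w[J+d])$, shows that they are flanks. The right side is symmetric. ∎

## 6. Evaluating the formula on a sparse set

**Proposition 15.** For every sparse definable $Y$, the set $Y\cap[\![\varphi]\!]_w$ is definable.

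The case $Y=\{0\}$ already proves Theorem 1 for sentences.

*Proof.* We may assume $0\in Y$ and use the decomposition of Section 5. We transform $w$ into a normal form $\tilde w$ without changing $\varphi$ on $Y$, and then describe $\tilde w$ definably.

**The skeleton.** Let $C^*$ consist of the nonnegative points of $C+\Delta$ outside the cores. It contains $C$ and is definable.

Choose $\eta'\in(\eta,2\eta)$ such that $[j\eta,j\eta']$ misses $D$ for every integer $j\ge1$. Let $\kappa\geq2$ be an integer, fixed below. Subdivide each bounded core $(a,b)$ as
$$a=t_0<t_1<\dots<t_{2\ell}=b,\qquad \ell>\kappa,$$
with all steps in $[\eta,\eta']$, and with the first $\kappa$ and last $\kappa$ steps equal to $\eta$. This is possible when $\Lambda$ is large enough in terms of $\kappa$. In an unbounded core put $t_j=a+j\eta$.

Let $S=\{c_0<c_1<\cdots\}$ consist of $C^*$ and all these points. It is infinite, with a sparsity bound independent of $\kappa$ and $\Lambda$.

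Fix a representative word for each element of $M$, and let $z\geq1$ bound their lengths. Choose numbers $\varepsilon_i>0$ such that $z\varepsilon_{i+1}<\varepsilon_i$ and $z\varepsilon_i$ is smaller than every nonzero number $|c_{i'}-c_i-d|$ with $i'\ge0$ and $d\in D$. To *write* $s\in M$ in the gap $(c_i,c_{i+1})$ means to replace its contents by the representative of $s$, with the $j$th letter at time $c_i+j\varepsilon_i$.

**Step 1.** In each gap of $C^*$ other than a core, write its own value.

A gap without events is unchanged. Every other gap concerned lies in a cell of type (b) in Lemma 14. For that cell's cushion $J$ and any flank $L$, each rewritten gap lies inside or is disjoint from $J+d$, and likewise for $L+d$. So these intervals keep their values in all hybrids. By Lemma 10, $\varphi$ is unchanged on $Y$.

Before the next two steps, note the following. Value-preserving replacements on disjoint subintervals of length at most $\lambda'$ turn a $\lambda$-homogeneous interval into a $(\lambda+2\lambda')$-homogeneous one. To see this, shrink and enlarge a given subinterval so that it cuts no replaced interval. Both results keep their values, and the value of the given subinterval lies between them in the order $\preceq$.

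Step 1 used intervals of length at most $\eta$. Steps 2 and 3 will use subintervals of cores of length at most $4\eta$. Thus the gaps of $Y'$ remain $19\eta$-homogeneous in all hybrids. By Observation 13 and Lemma 10, these steps also preserve $\varphi$ on $Y$.

**Step 2.** Cut each core into blocks at $t_2,t_4,\dots$, assigning each cut point to the block on its right. The block values $s_0,s_1,\dots$ and the products $s_is_{i+1}$ lie in one $\sim$-class. By (G1) this class contains an idempotent $e$, which we choose as a function of the class. For each $s$ in the class, fix a factorisation $s=s's''$ with $s'\in Me$ and $s''\in eM$.

Write $s_i'$ in $(t_{2i},t_{2i+1})$ and $s_i''$ in $(t_{2i+1},t_{2i+2})$. Erase any events at the points $t_j$ inside the core. Each block keeps its value.

**Step 3.** The interval $(t_{2i+1},t_{2i+3})$ now has value $s_i''s_{i+1}'\in eMe$. Since
$$e\sim s_is_{i+1}\preceq s_i''s_{i+1}'\preceq e,$$
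this value is $e$ by (G3). We may therefore write $e$ in both gaps of that interval.

Call the result $\tilde w$. In each core, every gap of $S$ except the first and last now contains the representative of $e$.

**Reduction to an untimed word.** The *label* of $c_i$ is the pair consisting of $\tilde w(c_i)$ and the value of the next gap. Define an $\omega$-word $W$ as follows. Its $i$th letter lists, in order, for all $i'\ge i$ with $c_{i'}-c_i\le\max D$, the label of $c_{i'}$ and the signs of $c_{i'}-c_i-d$ for $d\in D$. The alphabet is finite and independent of $\kappa$ and $\Lambda$.

Let $E$ consist of $S$ and the events of $\tilde w$. Its points have the form $c_i+j\varepsilon_i$ with $0\le j\le z$. For $i\le i'$ and $d\in D$, consider the sign of
$$(c_{i'}+j'\varepsilon_{i'})-(c_i+j\varepsilon_i)-d.$$
It is the sign of $c_{i'}-c_i-d$ if that is nonzero. Otherwise it is determined by $j$, $j'$ and whether $i=i'$.

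So $\tilde w|E$, with constants from $D$, is first-order interpretable in $W$, using $z+1$ copies of each position. By Lemma 6 there is a first-order formula $\varphi^\#$ on $\omega$-words with
$$\tilde w\models\varphi(c_i)\iff W\models\varphi^\#(i).$$
This formula does not depend on $\kappa$ or $\Lambda$. Let $q^\#\ge2$ bound its rank. Now set
$$\kappa=2^{q^\#}+\lceil\max D/\eta\rceil+2,$$
and then choose $\Lambda$ large enough for the subdivisions to exist.

**Definability.** By the choice of $\eta'$, the letters of $W$ at $t_1,\dots,t_{2\ell-\kappa}$ in a bounded core are all equal, and depend only on $e$. In an unbounded core this holds for all $t_j$ with $j\ge1$.

Delete the positions $t_j$ with $\kappa<j<2\ell-\kappa$ in bounded cores, and those with $j>\kappa$ in an unbounded core. Let $W'$ be the remaining word. Shortening constant runs while keeping their lengths at least $2^{q^\#}$ preserves rank-$q^\#$ equivalence, also with a distinguished position outside the runs. If there is an unbounded core, then $W'$ is finite and the deleted tail repeats its last letter forever. By the usual composition of games, the truth of $\varphi^\#$ at a point of $Y$ is in both cases a first-order property of that point in $W'$.

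The positions of $W'$ are the points of $C^*$ and the points $a+j\eta$ and $b-j\eta$, for $j\le\kappa$, measured from the finite ends of the cores. They form a sparse definable set. Their labels are definable, since each is determined by a letter of $w$ and the value in $w$ of an interval with definable endpoints.

The letters of $W'$ at $t_1,\dots,t_\kappa$ are determined by $e$. For any other position $c$ of $W'$, no point of $S\cap[c,c+\max D]$ was deleted, so its letter is definable by Lemma 5. Hence $W'$ is definable in $w$, and so is $Y\cap[\![\varphi]\!]_w$. ∎

## 7. Evaluating the formula everywhere

Let $h_q$ be the quotient of $\Sigma^*$ by $\equiv_q$. It factors through $h$. If $J$ is a cushion for $I$, the *germ* of $x\in I$ is the triple consisting of:

- the $\mathcal L$-class of $h_q(w[J\cap(-\infty,x)])$;
- the letter or blank $w(x)$;
- the $\mathcal R$-class of $h_q(w[J\cap(x,\infty)])$.

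A germ contains no information about the other tracks.

**Lemma 16.** If $x,x'\in I$ have the same germ, then $w\models\varphi(x)\leftrightarrow\varphi(x')$.

*Proof.* Let $F$ be a support for $w$. Mark $x$, $x'$ and the times $t\in J$ for which $t+\Delta$ meets $F$. Choose left flanks $L_1<L_2$ and a right flank $L_3$ without marked times.

Let $J'$ be the interval spanned by $L_2$ and $L_3$. By (G1), $h_q(w[J'\cap(-\infty,x)])$ is $\mathcal R$-equivalent to $h_q(w[L_2])$ and lies in the $\mathcal L$-class given by the germ. The same holds for $x'$. By (G2), the parts of $w[J']$ before $x$ and before $x'$ are $\equiv_q$-equivalent. Symmetrically, so are the parts after them.

Using a retiming $g$ that fixes $F$, $x$ and $x'$, make the stack from $L_1$ through $L_3$ equal to
$$\underbrace{Z'\,\bar U\bar A\bar V\,Z''}_{L_1}\;B\;\underbrace{U}_{L_2}\;A\;\underbrace{V}_{L_3}.$$
Here $U,V$ come from Lemma 9, the words $A,B$ come from tidying, and $\bar U\bar A\bar V$ is a copy of $UAV$ from Lemma 8. The displayed word is admissible and has complexity at most $12k$. By Lemma 9(b) and (G3),
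$$\tau(\bar U\bar A\bar VZ''BU)=\tau(U),\qquad \tau(\bar VZ''BUAV)=\tau(V).\tag{1}$$

Since $x$ is marked, its column is a factor in the decomposition of $A$ into simple words, or lies between factors if it is blank. Let $y\in L_1$ be a time at the corresponding place in $\bar A$. Define $y'$ from $x'$ in the same way.

The columns at $x$ and $y$ are equal. By (1), the stacks before them are equivalent, and so are the stacks after them. The same holds for $x'$ and $y'$. Lemma 7(b) gives, in $gw$,
$$\varphi(x)\leftrightarrow\varphi(y),\qquad\varphi(x')\leftrightarrow\varphi(y').$$

By the second paragraph and the definition of a copy, the parts of $(gw)[L_1]$ before $y$ and before $y'$ are $\equiv_q$-equivalent. So are the parts after them.

Apply a further retiming $g'$ inside $L_1+\Delta$. Move the events of track $0$, together with $y$ and $y'$, into the left half of $L_1$. Move the events of all other tracks into the right half. Lemma 7(b) now shows that $\varphi$ agrees at $g'(y)$ and $g'(y')$ in $g'gw$.

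Both $g$ and $g'g$ fix $F$, so $[\![\varphi]\!]_{g'gw}=g'[\![\varphi]\!]_{gw}$. Therefore $\varphi$ agrees at $y,y'$ in $gw$, hence at $x,x'$ in $gw$, and hence at $x,x'$ in $w$. ∎

**Proof of Theorem 1.** Take $C$ from Lemma 14, with $Y=\{0\}$. We first show that $\varphi$ is definable on events. In each gap of $C$ we define an equivalence on events, with boundedly many classes, such that $\varphi$ is constant on each class.

In a cell, declare two events equivalent if they have the same letter and the parts of the cell before and after them have the same respective $h_q$-images. A cell containing an event has a cushion, and equivalent events have the same germ. So Lemma 16 applies.

Now consider the core of a gap $H$ of $Y'$. The $h_q$-images of bounded subintervals of $H$ of length at least $\eta$ lie in one $\sim$-class $\mathcal K$. This class is definable from the first $\eta$ time units of the core. For an event $x$ in the core, choose $u<x<v$ in $H$ such that $h_q(w[(u,x)])$ and $h_q(w[(x,v)])$ lie in $\mathcal K$.

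By (G1), the $\mathcal L$-class of the first element and the $\mathcal R$-class of the second do not depend on the choice. Together with $w(x)$, they form the germ of $x$ in every cushion from Observation 13. Thus equality of germs is a definable equivalence on the events of the core.

Every subinterval of the core of length $\eta$ has value $\preceq h(w[(x-\eta,x+\eta)])$. By (F), with five factors, it contains an event with the germ of $x$. So any two events of the core with the same germ are joined by a chain of such events, with steps at most $2\eta$. Observation 13 and Lemma 16 apply to each step.

Let $Y^*$ consist of $C$ and the first event of each class in each gap of $C$. This set is sparse and definable. By Proposition 15, $\varphi$ is definable on $Y^*$, and hence on all events.

Finally, every point outside $C$ has a neighbourhood with a cushion. In a cell of type (a), the cell itself is a cushion for a small neighbourhood. Near a point that is not an event, the germ is constant. By Lemma 16, $\varphi$ is constant on each gap of the set $G$ consisting of $C$ and the events.

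Let $\varphi^+(x)$ say that $\varphi$ holds throughout some nonempty interval $(x,x')$. This formula is supported too. By what we have just proved and Proposition 15, both $\varphi$ and $\varphi^+$ are definable on $G$. At a time outside $G$, the value of $\varphi$ is the value of $\varphi^+$ at the preceding point of $G$. So $\varphi$ is definable, and Kamp's theorem gives an equivalent $\mathrm{MITL}_K$ formula. ∎

## 8. Integer constants

**Proof of Theorem 3.** Let $\theta$ be the $\mathrm{FO}_{\mathbb Z}$ sentence
$$\exists x\,\exists y\,\big(x\le y\le x+1\ \wedge\ P\text{ is false throughout }(x,y)\cup(y+1,x+2)\big).$$
The two intervals have total length 1.

*The sentence is supported.* If $w\models\theta$, the four endpoints of a witness form a support.

Otherwise, let $F$ contain $\frac18\mathbb Z$ and all points $u+j$, where $j$ is an integer with $|j|\le2$ and $u$ is an endpoint of a maximal $P$-free open interval of length at least $1/8$. This set is uniformly sparse.

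Suppose $g$ fixes $F$ and $x,y$ witness $\theta$ in $gw$. One of the two intervals has length at least $1/2$. Let $(a,b)$ be the maximal $P$-free open interval of $gw$ containing it. It contains two grid points, so its preimage has length at least $1/8$ and is fixed. Thus $(a,b)$ is also a maximal $P$-free open interval of $w$.

If $b-a\ge1$, then $a,a+1$ witness $\theta$ in $w$. Otherwise, replace the witnesses by $a,b$ if $(x,y)\subseteq(a,b)$, and by $b-2,a-1$ if $(y+1,x+2)\subseteq(a,b)$. This enlarges one interval to $(a,b)$ and shrinks the other. All four endpoints now belong to $F$, so again $w\models\theta$. This is a contradiction.

*The sentence is not in Q2MLO.* By [6], Q2MLO is equivalent to the logic with Until, Since, and the modalities "at least $j$ times in the next (previous) open unit interval", for all $j$. We adapt an argument of [5].

Fix a formula $\psi$ of this logic, and an even $m\ge6$ such that $m/2-2$ exceeds all its counting thresholds. In $w_0$, let $P$ hold exactly at the multiples of $1/m$. For a large integer $R$, obtain $w_1$ by making $P$ false on $(R,R+\frac12)\cup(R+\frac32,R+2)$. Then $w_1\models\theta$ and $w_0\not\models\theta$. In both signals, every open unit interval contains at least $m/2-2$ points of $P$.

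We claim that each subformula $\chi$ of $\psi$ has a bound $t_\chi$ such that, for all sufficiently large $R$:

1. $\chi$ has the same truth values in both signals on $[0,R]$;
2. from $t_\chi$ onwards, $\chi$ agrees in both signals with the same one of $\mathit{true}$, $\mathit{false}$, $P$, $\neg P$.

Atoms and Boolean connectives are immediate. Consider a modality whose arguments satisfy the claim with bound $t$, and take $t_\chi=t+1$.

For Until and Since, there is a retiming from $w_0$ to $w_1$ that fixes $[0,R]$. It preserves the arguments, and hence $\chi$. From $t+1$ onwards, the truth of $\chi$ depends only on whether $P$ currently holds, by inspection of the four possibilities for each argument.

A counting modality is false from $t+1$ onwards if its argument is eventually false, and true from then on otherwise. Before $t+1$ it inspects only times in $[0,R]$. This proves the claim.

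So $\psi$ does not distinguish $w_0$ from $w_1$ at time $0$, and does not express $\theta$. Finally, Q2MLO contains $\mathrm{MITL}_{\mathbb Z}$, and every nonzero non-dense subgroup of $\mathbb R$ is a rescaling of $\mathbb Z$. Hence Theorem 1 fails for every such group. ∎

By Theorem 1, $\theta$ is expressible in the decidable logic $\mathrm{MITL}_{\mathbb Q}$. So a property stated with integer constants can be expressible without punctuality and yet need fractional constants to be so expressed, even when all counting modalities are available.
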